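\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{pro}{\sc Proposition}
\newtheorem{thm}[pro]{\sc Theorem}
\newtheorem*{thmintro}{\sc Th\'eor\`eme}
\theoremstyle{definition}
\newtheorem*{dei}{\sc Definition}
\newtheorem*{Rq}{\sc Remark}
\newtheorem*{exem}{\sc Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\oPo}{\bar{\Po}}
\newcommand{\oCo}{\bar{\Co}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\ts}{\otimes_{\Sy}}
\newcommand{\ac}{\scriptstyle \textrm{!`}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

Algebra / \emph{Alg\`ebre}

\vskip20pt

\begin{center}
{\LARGE \bf A Short Proof of the Koszul Criterion for PROPs}\\
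\vspace{12pt}
Claude. Autonomous unpublished manuscript
\end{center}

\vskip15pt
\hrule \vspace{12pt}

\textbf{Abstract}\\

Vallette's criterion says that the Koszul complex of a PROP is acyclic exactly when the cobar construction on the dual coPROP resolves that PROP. We prove it with two finite filtrations, by writing the Koszul complex as an ordinary tensor product over the symmetric groups.\\

\textbf{R\'esum\'e}\\

\textbf{Une preuve courte du crit\`ere de Koszul pour les PROPs.} Nous d\'emontrons le crit\`ere de Vallette \`a l'aide de deux filtrations finies, en \'ecrivant le complexe de Koszul comme un produit tensoriel ordinaire sur les groupes sym\'etriques.\\

\hrule

\vskip15pt

\subsection*{Version fran\c caise abr\'eg\'ee}$\ $\\

Soit $\Po$ une prop\'erade diff\'erentielle munie d'un poids, r\'eduite \`a l'unit\'e en poids z\'ero, et soit $\Ss\Po$ le PROP qu'elle engendre. Le r\'esultat suivant est d\^u \`a B. Vallette.

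\begin{thmintro}
Chacun des deux complexes de Koszul de $\Po$ est acyclique si et seulement si $\Ss\Po^{\ac}\to\Ss\B\Po$ est un quasi-isomorphisme, et si et seulement si $\Ss\Omega\Po^{\ac}\to\Ss\Po$ en est un.
\end{thmintro}

En gardant les graphes non connexes, on dispose de la formule $M\boxtimes N=\Ss M\ts\Ss N$. Le produit $\ts$ \'etant bilin\'eaire, il commute aux c\^ones. Un argument de Nakayama remplace alors les lemmes de comparaison. Le seul fait combinatoire utilis\'e est l'existence d'une source et d'un puits dans un graphe sans cycle orient\'e.

\vskip10pt \hrule \vskip20pt

\section*{\bf Introduction}

After the work of S. Priddy on algebras \cite{P}, of V. Ginzburg and M. Kapranov on operads \cite{GK} and of W. L. Gan on dioperads \cite{G}, B. Vallette announced a Koszul criterion for PROPs in \cite{V1}. The detailed proof \cite{V2,V3} works with \emph{properads}, whose compositions follow connected graphs. The connected product is additive in neither variable. Vallette therefore extends two comparison lemmas of B. Fresse \cite{F}, using spectral sequences and analytic functors. He combines them with the acyclicity of the augmented bar and cobar constructions, and passes through the bar-cobar resolution.

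The closest proof to ours that we know is that of R. Stoll \cite[\S 3.6]{S}, which is parallel to those of \cite[\S\S 2.3, 6.6]{LV} for algebras and operads. It proves a comparison lemma for the connected product by a spectral sequence, and quotes the acyclicity results from \cite{V2}.

We keep the classical plan of comparing the Koszul complex with two universal complexes, but we carry it out on non-connected graphs. The two comparison maps then have the form $u\otimes 1$ and $1\otimes v$ for a bilinear tensor product, so their cones are twisted tensor products with the cones of $u$ and $v$. It is enough to look at the lowest weight in which a cone has homology. No spectral sequence, analytic functor or bar-cobar resolution is needed, and the acyclicity of the universal complexes is proved here. From \cite{V1,V2} we take only the constructions that occur in the statement.

As in \cite{V2}, the theorem concerns an arbitrary differential weight-graded properad, trivial in weight zero, and the PROP it generates. These hypotheses are not spelled out in \cite{V1}. Section~\ref{arbitrary} shows that the statement is false without them, and that three of its four assertions remain equivalent for PROPs that are not generated in this way.\\

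\noindent The ground field $k$ has characteristic $0$. A complex is \emph{exact} if its homology is zero. We use two facts of homological algebra.
\begin{itemize}
\item[(K)] Homology commutes with direct sums, with tensor products over $k$ and with coinvariants of finite groups (K\"unneth, Maschke).
\item[(F)] If a complex has a finite filtration whose successive quotients are all exact, except possibly one, then it has the homology of that quotient (long exact sequence).
\end{itemize}

\section{\bf PROPs and properads}

An \emph{$\Sy$-bimodule} $M$ is here a family of complexes $M(m,n)$ of $\Sy_m\times\Sy_n^{op}$-modules, for $m,n\ge1$, with a decomposition $M=\bigoplus_{w\ge0}M^{(w)}$ into subcomplexes, called the \emph{weight}. All maps are equivariant and preserve the total weight, and signs follow the Koszul rule. There is no finiteness or boundedness assumption. We write $\Sigma$ for the suspension, $I$ for $k$ placed in arity $(1,1)$, and $\tI$ for the family of the $k[\Sy_n]$ placed in arities $(n,n)$. Both $I$ and $\tI$ have degree and weight zero.

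\subsection{Graphs}

Our graphs are finite, directed from top to bottom, and have no directed cycle. Their global inputs and outputs are numbered, and each vertex has at least one input and one output. They need not be connected and may contain \emph{strands}, that is, edges meeting no vertex. A vertex is a \emph{source} if it receives no edge from another vertex, and a \emph{sink} if it sends no edge to another vertex. A graph with at least one vertex has a source and a sink.

Write $V(\nu)$ for the component of an $\Sy$-bimodule $V$ indexed by the outputs and inputs of a vertex $\nu$. The free PROP on $V$ is the sum over isomorphism classes of graphs
$$\F(V)=\bigoplus_{\gamma}\Big(\bigotimes_{\nu\in\gamma}V(\nu)\Big)_{\Aut\gamma}.$$
All sums of labelled graphs below are taken in this sense. The connected graphs form a summand $\F_c(V)$, in which the single strand gives a copy of $I$.

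\subsection{The product $\boxtimes$ as a tensor product}

The product $M\boxtimes N$ is the sum of the two-level graphs whose lower vertices are labelled by $M$ and whose upper vertices are labelled by $N$. Its connected summand is $M\boxtimes_cN$. Let $\Ss M$ be the sum of the one-level graphs labelled by $M$, that is, of the unordered juxtapositions of elements of $M$. Thus $\Ss I=\tI$ and $\Ss\F_c(V)=\F(V)$.

\begin{dei}[Product $\ts$]
We put $(X\ts Y)(m,n)=\bigoplus_{r\ge1}X(m,r)\otimes_{\Sy_r}Y(r,n)$. This product is associative and bilinear, with unit $\tI$. We denote by $\partial$ the differential that it inherits from $X$ and $Y$.
\end{dei}

A two-level graph is the juxtaposition of its connected components. It is also a pair of one-level graphs glued along $r$ edges, and a numbering of these edges is unique up to $\Sy_r$. Hence
\begin{equation}\tag{$*$}\label{cut}
\Ss(M\boxtimes_cN)=M\boxtimes N=\Ss M\ts\Ss N .
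\end{equation}
The same description of three-level graphs shows that these identifications respect associativity.

\begin{Rq}
Formula (\ref{cut}) is known (\emph{cf.} \cite[\S1]{V2}, \cite{L1}, \cite[\S1]{HLV}). So is the idea of studying an operad or a protoperad through associative algebras (\emph{cf.} the category $\mathrm{Cat}(\Po)$ of \cite{GK}, and \cite{L2}). Our contribution is to use (\ref{cut}) to remove the comparison lemmas from the proof of the criterion.
\end{Rq}

\subsection{The PROP generated by a properad}

\begin{dei}[Properad, coproperad]
A \emph{properad} $(\Po,\mu)$ is a monoid for $\boxtimes_c$, and a \emph{coproperad} $(\Co,\Delta)$ is a comonoid. We always require the part of weight zero to be the unit $I$. So $\Po=I\oplus\oPo$ and $\Co=I\oplus\oCo$, with $\oPo$ and $\oCo$ of positive weight.
\end{dei}

By (\ref{cut}), $\Ss\Po$ is a differential algebra for $\ts$ and $\Ss\Co$ is a differential coalgebra. We keep the letters $\mu$ and $\Delta$ for their structure maps. These are the PROP and the coPROP associated with $\Po$ and $\Co$. From now on we erase the vertices labelled by $I$, so that \emph{every vertex has positive weight}.

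\begin{exem}
A quadratic PROP $\F(V)/(R)$ in the sense of \cite{V1} has connected relations. It is therefore $\Ss\Po$ for $\Po=\F_c(V)/(R)$ (\emph{cf.} \cite[\S2]{V2}).
\end{exem}

\section{\bf Koszul duality}

The next two subsections recall the objects in the statement. The whole proof is in Section~\ref{criterion}.

\subsection{Bar and cobar constructions}

\begin{dei}[Bar construction]
The coproperad $\B\Po$ is $\F_c(\Sigma\oPo)$ with differential $\delta+d_\theta$. Here $\delta$ comes from the differential of $\Po$, and $d_\theta$ composes two adjacent vertices into one, in all the ways that create no directed cycle. The coproduct is the sum over all cuts of a graph into an upper and a lower part, with no edge going from the lower part to the upper one. Either part may have no vertex.
\end{dei}

\begin{dei}[Cobar construction]
The properad $\Omega\Co$ is $\F_c(\Sigma^{-1}\oCo)$ with differential $\delta+d_\theta$. Here $\delta$ comes from the differential of $\Co$, and $d_\theta$ splits one vertex into two, by the part of $\Delta$ that has one vertex on each level. The product is the grafting of graphs.
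\end{dei}

The bar and cobar constructions for PROPs, written $\B$ and $\B^c$ in \cite{V1}, are the corresponding sums over all graphs: $\Ss\B\Po=\F(\Sigma\oPo)$ and $\Ss\Omega\Co=\F(\Sigma^{-1}\oCo)$.

A map $\alpha:\Co\to\Po$ of degree $-1$ vanishes in weight zero. It is a \emph{twisting morphism} if $d\alpha+\alpha d+\alpha\star\alpha=0$, where $\alpha\star\alpha$ splits a vertex into two, applies $\alpha$ to both and composes them. Desuspension on one-vertex graphs, extended by zero, gives maps
$$\pi:\B\Po\to\Po,\qquad \iota:\Co\to\Omega\Co ,$$
and the signs in $d_\theta$ are those for which $\pi$ and $\iota$ are twisting morphisms. The equation for $\alpha$ says that the morphism of properads $g:\Omega\Co\to\Po$ defined by $g\iota=\alpha$ commutes with the differentials on generators, and so is a chain map.

\subsection{Koszul dual and Koszul complex}

Let $\alpha$ be a twisting morphism. Define $\hat\alpha:\Ss\Co\to\Ss\Po$ by applying $\alpha$ on the graphs with one vertex and any number of strands, and by zero on the others. Then
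\begin{equation}\tag{$**$}\label{MC}
d\hat\alpha+\hat\alpha d+\mu(\hat\alpha\otimes\hat\alpha)\Delta=0 .
\end{equation}
Indeed, on a graph with one vertex this is the equation for $\alpha$. On a graph with two vertices, the two ways of putting them on different levels cancel, because $\alpha$ is odd. On the other graphs every term is zero. So we can form the usual twisted tensor products of a coalgebra and an algebra \cite{B}.

\begin{dei}[Twisted products]
We put
\begin{align*}
\Co\boxtimes_\alpha\Po&=(\Ss\Co\ts\Ss\Po,\ \partial+d_\alpha), & d_\alpha&=(1\otimes\mu)(1\otimes\hat\alpha\otimes1)(\Delta\otimes1),\\
\Po\boxtimes_\alpha\Co&=(\Ss\Po\ts\Ss\Co,\ \partial-d'_\alpha), & d'_\alpha&=(\mu\otimes1)(1\otimes\hat\alpha\otimes1)(1\otimes\Delta).
\end{align*}
These complexes equal $\tI$ in weight zero. They are called \emph{acyclic} if they are exact in every positive weight.
\end{dei}

Thus $d_\alpha$ and $d'_\alpha$ split one vertex off the factor $\Ss\Co$, apply $\alpha$ to it, and compose the result with the factor $\Ss\Po$. They act on one connected component at a time, and \emph{they strictly lower the weight of the factor $\Ss\Co$}.

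\begin{dei}[Koszul dual, Koszul complexes]
The \emph{Koszul dual} $\Po^{\ac}$ is the sub-coproperad of $\B\Po$ given by the kernel of $d_\theta$ on $\F_c(\Sigma\Po^{(1)})$. Let $\kappa$ be the restriction of $\pi$ to $\Po^{\ac}$. The \emph{Koszul complexes} $(\Po^{\ac}\boxtimes\Po,d_K)$ and $(\Po\boxtimes\Po^{\ac},d'_K)$ are the two products twisted by $\kappa$. The \emph{canonical map} $\Omega\Po^{\ac}\to\Po$ is the morphism defined by $\kappa$.
\end{dei}

\subsection{Koszul criterion}\label{criterion}

\begin{thm}[Vallette's criterion]\label{main}
For every differential weight-graded properad $\Po$ with $\Po^{(0)}=I$, the four conditions below are equivalent.
\begin{itemize}
\item[$(1)$] The complex $(\Po^{\ac}\boxtimes\Po,\,d_K)$ is acyclic.
\item[$(1')$] The complex $(\Po\boxtimes\Po^{\ac},\,d'_K)$ is acyclic.
\item[$(2)$] The inclusion of coPROPs $\Ss\Po^{\ac}\hookrightarrow\Ss\B\Po$ is a quasi-isomorphism.
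\item[$(2')$] The canonical map of PROPs $\Ss\Omega\Po^{\ac}\to\Ss\Po$ is a quasi-isomorphism.
\end{itemize}
Each is also equivalent to its connected form, obtained by writing $\boxtimes_c$ for $\boxtimes$ and erasing $\Ss$. All of this remains true if the inclusion of $\Po^{\ac}$ is replaced by any morphism of coproperads $f:\Co\to\B\Po$, and $\kappa$ by $\alpha=\pi f$.
\end{thm}

\begin{proof}[\sc Proof]
We treat the general case. Let $g:\Omega\Co\to\Po$ be the morphism with $g\iota=\alpha=\pi f$.

\medskip
\noindent$\bullet$ \textbf{Step 1.} \emph{Let $X$ and $M$ be $\Sy$-bimodules, with $M^{(0)}=\tI$. Let $T$ be $X\ts M$ or $M\ts X$, with a differential $\partial+t$ in which $t$ strictly lowers the weight of one fixed factor. Then $T$ is exact if and only if $X$ is exact.}

\smallskip
Filter $T^{(w)}$ by the weight of that factor. The filtration is finite and, up to the order of the factors, its quotients are
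$$\big(X^{(i)}\ts M^{(w-i)},\ \partial\big),\qquad 0\le i\le w .$$
Suppose that $X$ is exact in weights less than $w$. The quotients with $i<w$ are exact by (K), and the remaining one is $X^{(w)}$. So $H(T^{(w)})\cong H(X^{(w)})$ by (F). If $X$ is exact, this applies to every $w$, and $T$ is exact. Otherwise it applies to the least weight in which $X$ has homology, and $T$ is not exact.

\medskip
\noindent$\bullet$ \textbf{Step 2.} \emph{The complexes $\B\Po\boxtimes_\pi\Po$, $\Co\boxtimes_\iota\Omega\Co$, $\Po\boxtimes_\pi\B\Po$ and $\Omega\Co\boxtimes_\iota\Co$ are acyclic.}

\smallskip
In $\B\Po\boxtimes\Po=\F(\Sigma\oPo)\ts\Ss\Po$, glue the two factors into one graph $\gamma$. The vertices coming from $\Ss\Po$ are sources of $\gamma$. Conversely, any set of sources can be moved to the upper level, in exactly one way. So each source is labelled either by $\Sigma\oPo$ or by $\oPo$, independently of the others. With $E=\Sigma\oPo\oplus\oPo$, this reads
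\begin{equation}\tag{$\dagger$}\label{sources}
\B\Po\boxtimes\Po=\bigoplus_\gamma\Big(\bigotimes_{\nu\ \mathrm{source}}E(\nu)\ \otimes\bigotimes_{\nu\ \mathrm{not\ a\ source}}\Sigma\oPo(\nu)\Big)_{\Aut\gamma}.
\end{equation}
In weight $w\ge1$, the number of vertices of $\gamma$ lies between $1$ and $w$. The differential of the labels preserves this number, and $d_\theta$ lowers it. A term of $d_\pi$ takes a source $\nu$ of the factor $\F(\Sigma\oPo)$, desuspends its label, and merges it with the vertices of the factor $\Ss\Po$ that send an edge to it. This lowers the number of vertices unless $\nu$ is a source of $\gamma$, and in that case it only desuspends the label of $\nu$.

The number of vertices thus defines a finite filtration in weight $w$. The associated graded complex is (\ref{sources}) with the tensor product differential, where $E$ has the differential
$$(\Sigma p,\,q)\longmapsto(-\Sigma dp,\ p+dq).$$
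So $E$ is the cone of the identity of $\oPo$, and is exact. As $\gamma$ has a source, each summand is exact by (K). We conclude by (F).

In the same way, $\Co\boxtimes\Omega\Co=\Ss\Co\ts\F(\Sigma^{-1}\oCo)$ is the sum of the graphs whose sinks are labelled by $E'=\oCo\oplus\Sigma^{-1}\oCo$ and whose other vertices are labelled by $\Sigma^{-1}\oCo$. Now $d_\theta$ raises the number of vertices. The map $d_\iota$ replaces a label $c\in\oCo$ by the terms of $\Delta(c)$ with exactly one upper vertex, and desuspends that vertex. By the counit axiom, the terms with no lower vertex contribute $\Sigma^{-1}c$. All the other terms raise the number of vertices. Filter by the subcomplexes of graphs with at least $j$ vertices. The associated graded complex again has the tensor product differential, and $E'$ is the cone of the identity of $\Sigma^{-1}\oCo$. As every graph of positive weight has a sink, (K) and (F) apply as before.

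For the last two complexes, exchange sources and sinks. The minus sign in front of $d'_\alpha$ turns the cone of the identity into the cone of its negative, which is still exact.

\medskip
\noindent$\bullet$ \textbf{Step 3.} \emph{The four conditions are equivalent.}

\smallskip
The map $\Ss g$ is a morphism of differential algebras, $\Ss f$ is a morphism of differential coalgebras, and $(\Ss g)\hat\iota=\hat\alpha=\hat\pi(\Ss f)$. So we have chain maps
$$\Co\boxtimes_\iota\Omega\Co\ \xrightarrow{\ 1\otimes\Ss g\ }\ \Co\boxtimes_\alpha\Po\ \xrightarrow{\ \Ss f\otimes1\ }\ \B\Po\boxtimes_\pi\Po ,$$
both equal to the identity in weight zero. By Step 2, each of them is a quasi-isomorphism if and only if the middle complex is acyclic. Since $\ts$ is bilinear, their cones are
$$\Ss\Co\ts\Cone(\Ss g)\qquad\text{and}\qquad\Cone(\Ss f)\ts\Ss\Po ,$$
with differentials of the form $\partial+t$. Up to sign, $t$ is $d_\iota\oplus d_\alpha$ on the first and $d_\alpha\oplus d_\pi$ on the second, so it strictly lowers the weight of the left factor. By Step 1, the first cone is exact if and only if $\Cone(\Ss g)$ is, and the second if and only if $\Cone(\Ss f)$ is. This proves $(2')\Leftrightarrow(1)\Leftrightarrow(2)$. The same argument applied to $1\otimes\Ss f:\Po\boxtimes_\alpha\Co\to\Po\boxtimes_\pi\B\Po$, where $t$ lowers the weight of the right factor, proves $(1')\Leftrightarrow(2)$.

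\medskip
\noindent$\bullet$ \textbf{Step 4.} \emph{Each condition is equivalent to its connected form.}

\smallskip
If $u$ is a quasi-isomorphism, so is $\Ss u$, by (K). The converse holds because $u$ is a direct summand of $\Ss u$. Apply this to $f$, to $g$, and to the inclusion of $I$ in the connected part of either twisted product. By (\ref{cut}), that twisted product is $\Ss$ of its connected part, and this holds for the differentials too, since they act on one component at a time.
\end{proof}

\begin{Rq}
Taking for $f$ the identity of $\B\Po$ shows that $\Omega\B\Po\to\Po$ is a quasi-isomorphism. The bar-cobar resolution, which is an ingredient in \cite{V1}, is here a special case.
\end{Rq}

\begin{Rq}
Step 1 is a form of the graded Nakayama lemma, and an elementary case of the comparison arguments that go back to H. Cartan's seminar \cite{C}. The statement of Step 2 is Vallette's \cite[\S4.3]{V2}, after \cite{GJ,F} for operads, and filtering away the products is the usual way to approach it. The cancellation over subsets of sources is the one behind the inversion formula of P. Cartier and D. Foata \cite{CF}. The maps of Step 3 are the classical ones (\emph{cf.} \cite{LV,S}).
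\end{Rq}

\subsection{Arbitrary PROPs}\label{arbitrary}

This subsection concerns the scope of the statement and is not used above. Let $\A=\tI\oplus\bar\A$ be any differential weight-graded PROP, with $\bar\A$ of positive weight. Its connected compositions make $U\A=I\oplus\bar\A$ a properad. Theorem~\ref{main} for $U\A$ covers the constructions in which every element of $\bar\A$ may label a vertex, but the target in $(2')$ is then $\Ss U\A$. With $\A$ itself as the target, the equivalences $(1)\Leftrightarrow(1')\Leftrightarrow(2')$ still hold.

\begin{pro}
Let $\Co$ be a coproperad, for instance $(U\A)^{\ac}$, and let $G:\Ss\Omega\Co\to\A$ be a morphism of differential weight-graded PROPs. Twist $\Ss\Co\ts\A$ and $\A\ts\Ss\Co$ by $G\hat\iota$. Each of these complexes is acyclic if and only if $G$ is a quasi-isomorphism.
\end{pro}

\begin{proof}[\sc Proof]
As $G$ is a morphism of differential algebras for $\ts$, the map $G\hat\iota$ satisfies (\ref{MC}). By Step 2, $\Ss\Co\ts\A$ is acyclic if and only if $1\otimes G:\Co\boxtimes_\iota\Omega\Co\to\Ss\Co\ts\A$ is a quasi-isomorphism. The cone of this map is $\Ss\Co\ts\Cone(G)$, to which Step 1 applies. The other side is symmetric.
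\end{proof}

\begin{exem}
Condition $(2)$ cannot be added to this list for every PROP. Let $\A=\tI\oplus kx$, where $x$ has arity $(1,1)$, weight $1$ and degree $0$. Let $x^2$ be zero, as well as every juxtaposition of $x$ with an operation, including the identity. The bar construction has zero differential and equals the Koszul dual, so $(2)$ holds. The cobar construction is a free PROP whose differential vanishes in weight $1$. There, the generator corresponding to $x$, placed next to a strand, is a non-zero homology class of arity $(2,2)$. But $\A^{(1)}(2,2)=0$, so the cobar construction does not resolve $\A$.
\end{exem}

\begin{exem}
The hypothesis on weight zero is needed too. Let $\Po=k\oplus ke$ be the augmented algebra with $e^2=e$ and augmentation ideal $ke$, placed in weight zero. In $\B\Po$, the map $d_\theta$ is an isomorphism from length $2j$ to length $2j-1$ for every $j\ge1$. So $\Po^{\ac}=I\to\B\Po$ is a quasi-isomorphism, while $\Omega\Po^{\ac}=I\to\Po$ is not.
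\end{exem}

\end{document}
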